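\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ub}{\ol{u}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\title{Admissible Whitham shocks of the fifth order\\ Korteweg-de Vries equation as orbits of a complete horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discontinuous solution of the Whitham modulation equations is admissible if a traveling wave of the underlying dispersive equation joins its two states. For the fifth order Korteweg-de Vries equation, Sprenger and Hoefer proved that the Rankine-Hugoniot conditions are necessary for such a wave, and they computed examples. Here, the conditions are proved to be sufficient whenever one state has zero wavenumber and the other is periodic. All shocks of this kind, of which there are infinitely many, are classified together with all of their profiles. When both states are periodic, infinitely many one-parameter families of admissible shocks are obtained, but sufficiency is shown to fail: admissible and inadmissible shocks alternate infinitely often along a single shock locus. These results follow from a complete description of the bounded solutions of $y''''+y-y^2=0$ at zero energy. They form a hyperbolic horseshoe in which every binary sequence occurs exactly once. In particular, the single-pulse solitary wave is unique and every multi-pulse is nondegenerate. The proof of the classification uses neither a small parameter nor computer assistance.
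\end{abstract}

\section{Introduction}

Slowly varying nonlinear wavetrains are governed by Whitham's averaged conservation laws \cite{whitham}. Like other quasi-linear systems, these possess discontinuous weak solutions. Averaging is not justified at a discontinuity, so one must ask which of these solutions describe the original dispersive problem.

Sprenger and Hoefer \cite{SH} proposed an answer for the fifth order Korteweg-de Vries (KdV5) equation
\begin{equation}\label{eq:kdv5}
u_t+uu_x+u_{xxxxx}=0 .
\end{equation}
They call a discontinuity that obeys the Rankine-Hugoniot conditions a \emph{Whitham shock}, and they call it \emph{admissible} if a heteroclinic traveling wave (TW) connects the wavetrains on its two sides. Their theorem states that the far fields of any such TW obey the jump conditions. Their evidence that the TWs exist is numerical. It consists of three shocks from a solitary wave to a periodic wave, and three curves of periodic to periodic shocks that issue from them. One of the former is the trailing edge of the traveling dispersive shock wave generated by step data \cite{HSS,SH}.

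Related fronts have been computed for the Serre-Green-Naghdi equations \cite{GNST}. Sprenger, Bridges and Shearer \cite{SBS} computed many branches for the Kawahara equation by intersecting invariant manifolds, and they also observed thin bands of elliptic periodic orbits. Recently, Bridges, Lloyd, Ratliff and Sprenger \cite{BLRS} derived a normal form in which connections emerge from a codimension two point, and they continued these connections numerically. To our knowledge, no admissibility proof has been given for the shocks of \cite{SH}, and it has not been determined when the jump conditions suffice.

The profile equation of \eqref{eq:kdv5} is equivalent to the case $P=0$ of
\begin{equation}\label{eq:strut}
y''''+Py''+y-y^2=0 ,
\end{equation}
which has its own literature. For $P\le-2$, the orbit homoclinic to zero is unique and transverse \cite{AT,BCT}. Devaney's theorem \cite{devaney} then supplies a horseshoe near that orbit when $P$ is slightly larger than $-2$ \cite{BCT}. For $-2<P\le0$ there are infinitely many homoclinic orbits \cite{buffoni}, and Buffoni and S\'er\'e \cite{BS} obtained chaotic multibump dynamics from a variational substitute for transversality. The linearization about pulses and two-pulses with $P<0$ is discussed in \cite{CP}. A recent uniqueness and nondegeneracy theorem in higher dimensions \cite{AA} concerns positive solutions, in the range corresponding to $P\le-2$. At $P=0$, the available results construct many solutions but do not account for all of them. They therefore do not decide whether a \emph{prescribed} periodic wave is the limit of a heteroclinic orbit, which is what admissibility requires.

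In this paper we determine every bounded solution of \eqref{eq:strut} with $P=0$ on the energy level of the origin. The solutions correspond bijectively to bi-infinite sequences of zeros and ones. A one records a large crest and a zero records half of a small oscillation. All of the periodic orbits are hyperbolic and all of the connections are transverse. This yields the converse of the theorem of \cite{SH} for solitary wave to periodic shocks, and a complete list of those shocks. It also yields infinitely many curves of admissible periodic to periodic shocks, and a proof that the converse is false for two periodic states.

Several tools are borrowed. The reduction of a fourth order equation to a recurrence for its extrema, and the twist property of monotone pieces, come from van den Berg and Vandervorst \cite{BV}; see also \cite{PT} for the use of the profile as independent variable. Proving hyperbolicity with an increasing quadratic form is an idea of Lewowicz \cite{lewowicz}. The outcome resembles the theorem of Devaney and Nitecki for the H\'enon map \cite{DN}. We add two ingredients. One is a factorization of the zero energy flow, which gives a return map that is smooth even at the equilibrium. The other is a convexity-concavity property of that map.

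The paper proceeds as follows. Section \ref{sec:TW} normalizes, factorizes and linearizes the profile equation. In Section \ref{sec:map}, we construct the return map and prove the classification, Theorem \ref{thm:class}. Section \ref{sec:setup} translates the jump conditions into statements about energy levels, and Section \ref{sec:WS} contains the admissibility theorems. Solitary waves and the Kawahara equation are treated in Section \ref{sec:app}, and open problems are collected in Section \ref{sec:conc}.

\section{KdV5 traveling wave solutions}
\label{sec:TW}

A TW $u=f(\xi)$, $\xi=x-ct$, of \eqref{eq:kdv5} has two constants of integration $A$, $B$, defined by
\begin{gather}
f''''+\tfrac12f^2-cf-\tfrac12A=0,\label{eq:ode}\\
f'''f'-\tfrac12(f'')^2+\tfrac16f^3-\tfrac c2f^2-\tfrac A2f+B=0 .\label{eq:int}
\end{gather}

\subsection{Scaling and Galilean normalization}

If $f$ is periodic and nonconstant, the average of \eqref{eq:ode} gives $c^2+A=\ol{(f-c)^2}>0$. We therefore put
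\begin{equation}\label{eq:scale}
\Delta=\sqrt{c^2+A},\qquad f(\xi)=c+\Delta-2\Delta\,y(s),\qquad s=(\Delta/4)^{1/4}\xi .
\end{equation}
Crests of $y$ are troughs of $f$. With $p=y'$, $q=y''$, $r=y'''$, the profile equation and its conserved energy are
\begin{equation}\label{eq:y}
y''''=4(y^2-y)=-F'(y),\qquad H=pr-\tfrac12q^2+F(y),\qquad F(y)=2y^2-\tfrac43y^3 .
\end{equation}
This is \eqref{eq:strut} with $P=0$, after a rescaling of $s$. The equilibrium $y=0$ has $H=0$ and eigenvalues $\pm1\pm i$. The equilibrium $y=1$ has $H=2/3$. Until the end of Section \ref{sec:map}, all solutions have $H=0$.

A \emph{lap} is the part of a nonzero solution between two consecutive critical points. On a lap we may regard $\rho=|p|^{3/2}$ as a function of $y$, as in \cite{BV}, and $H=0$ becomes
\begin{equation}\label{eq:rho}
\rho_{yy}=-\tfrac32F(y)\,\rho^{-5/3}.
\end{equation}

\subsection{Factorization at zero energy}

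For $y<3/2$ we have $F=2g^2$, where
\[
g(y)=y\sqrt{1-2y/3},\qquad \gamma(y):=g'(y)=\frac{1-y}{\sqrt{1-2y/3}},\qquad g''(y)=-\frac{2-y}{3(1-2y/3)^{3/2}} .
\]
The relation $H=0$ now reads $2pr=(q-2g)(q+2g)$. Consider the system
\begin{equation}\label{eq:factor}
y'=\psi\chi,\qquad \psi''=-\gamma(y)\psi,\qquad \chi''=\gamma(y)\chi,\qquad \psi\chi'-\psi'\chi=2g(y),
\end{equation}
whose last equation is preserved by the first three. Differentiation gives
\begin{equation}\label{eq:rank}
\begin{pmatrix}2p&q+2g\\ q-2g&r\end{pmatrix}=2\begin{pmatrix}\psi\\ \psi'\end{pmatrix}\begin{pmatrix}\chi&\chi'\end{pmatrix},\qquad r'=-4g\gamma=-F' .
\end{equation}
Hence $y$ solves \eqref{eq:y} with $H=0$. Conversely, along a nonzero solution with $H=0$ and $y<3/2$, the matrix on the left has rank one. Factoring it at one point gives initial data for \eqref{eq:factor}, so every such solution arises in this way.

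We call the zeros of $\psi$ \emph{nodes}. On a nonzero solution they are the points where $p=0$ and $q=-2g(y)$. These are the positive maxima, the negative minima, and any points with $y=p=q=0$. The nodes form a surface in the energy level, with coordinates $(y,r)$. It is transverse to the flow, because $p'\ne0$ if $y\neq0$ and $(q+2g)'=r\ne0$ if $y=0$. Any other critical point is a nondegenerate positive minimum or negative maximum. A critical point adjacent to one of these is a positive maximum or a negative minimum, hence a node.

\begin{lemma}\label{lem:nodes}
A solution that is bounded on $\mathbb R$ satisfies $y<3/2$. If a solution of \eqref{eq:factor} has $y$ bounded on a half-line, then it has infinitely many nodes there.
\end{lemma}

\begin{proof}
A solution that is bounded and monotone on a half-line tends to an equilibrium with $H=0$, hence to $0$. Where $y>3/2$ we have $F<0$, so $p\ne0$. A solution that exceeds $3/2$ is thus monotone and larger than $3/2$ on a half-line, and cannot be bounded. At a maximum of height $3/2$ we would have $p=q=r=0$ and $y''''=3$, which is impossible.

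On a half-line without nodes, a nonzero solution has at most one critical point. So $y\to0$ and $\gamma\to1$, and $\psi$ oscillates by Sturm's theorem. This is a contradiction.
\end{proof}

\subsection{Linearization}

A \emph{variation} of a nonzero solution is a function $w$ satisfying
\begin{equation}\label{eq:var}
w''''=-F''(y)w,\qquad pw'''-qw''+rw'+F'(y)w=0 .
\end{equation}
The second expression is the linearized energy, which is constant by the first equation. We work modulo the trivial variation $w=p$. At a node or a nondegenerate critical point, let $\eta$ and $\nu$ denote the first order changes of $y$ and $r$, with the point followed as it moves. Then $\eta=w$, and $\nu=w'''+F'w'/q$ if $q\ne0$. The conserved form $w_1w_2'''-w_1'w_2''+w_1''w_2'-w_1'''w_2$ equals $\eta_1\nu_2-\eta_2\nu_1$ at these points. Therefore the matrix that carries $(\eta,\nu)$ from one such point to another has determinant one.

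The function $z=pw'-qw$ satisfies
\[
z'=pw''-rw,\qquad z''=2(qw''-rw'),\qquad z'''=2(qw'''+F'w').
\]
It follows that
\begin{equation}\label{eq:M}
\M z:=pz''-2qz'+2rz=0,
\end{equation}
and that at a nondegenerate critical point
\begin{equation}\label{eq:jet}
(z,z',z'',z''')=(-q\eta,\,-r\eta,\,2F'\eta,\,2q\nu).
\end{equation}
On a lap, \eqref{eq:M} is equivalent to
\begin{equation}\label{eq:zeta}
\zeta_{yy}=\tfrac52F\,p^{-4}\zeta,\qquad \zeta=z|p|^{-1/2}.
\end{equation}
Thus $|\zeta|$ is a convex function of $y$. This gives the twist property of \cite{BV}, which we need also for laps that cross or end at $y=0$.

\begin{lemma}\label{lem:twist}
On a lap $[0,S]$ in $y<3/2$, let $w$ be the variation with $(w,w',w'',w''')=(0,0,0,1)$ at $s=0$. Then $zp>0$ on $(0,S)$ and $w(S)>0$.
\end{lemma}

\begin{proof}
As $s\to0$, we have $z\sim q(0)s^3/3$ if $q(0)\neq0$, and $z\sim r(0)s^4/12$ otherwise. In both cases $z$ initially has the sign of $p$, and $\zeta\to0$. By convexity $|\zeta|$ increases along the lap. Hence $zp>0$, and $|z|\ge C|p|^{1/2}\ge C'(S-s)$ near $S$. Since $z(S)=-qw(S)$ and $z'(S)=-rw(S)$, we get $w(S)\ne0$. If $q(S)\ne0$, then $p$ has the sign of $-q(S)$. If $q(S)=0$, then $p$ has the sign of $r(S)$ and $z\sim r(S)w(S)(S-s)$. Either way $w(S)>0$.
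\end{proof}

On a lap with nondegenerate ends, a variation is therefore determined by its end values $\eta_0,\eta_1$. Let $z_D$ correspond to $(\eta_0,\eta_1)=(1,0)$. By Lemma \ref{lem:twist} for the reversed lap, $z_D$ has no interior zero. So $z_Dp<0$ on $(0,S)$, and $z_D=O((S-s)^3)$ by \eqref{eq:jet}.

We next compare variations with an explicit function. Define
\[
\kappa(y)=\frac{F'(y)}{4F(y)}=\frac1{2y}-\frac1{6-4y},\qquad \hat\nu=\nu-3\kappa(y)\,r\,\eta .
\]
The function $\kappa$ decreases strictly on $(-\infty,0)$ and on $(0,3/2)$. Put $\kappa_0=\kappa(y(0))$ and $\tilde z=-q+\kappa_0p^2$. From $\M q=-pF'$ and $\M p^2=-4pF$ we obtain
\[
\M\tilde z=4pF\,(\kappa(y)-\kappa_0),\qquad (\tilde z,\tilde z',\tilde z'',\tilde z''')|_{s=0}=(-q,\,-r,\,2F',\,6\kappa_0qr).
\]
For a variation with $\eta_0=1$, set
\[
d=\tilde z-z,\qquad \omega=(z_Dd'-z_D'd)/p^2 .
\]
By \eqref{eq:jet}, $d=-\frac13q(0)\hat\nu_0s^3+O(s^4)$. Also $\omega'=z_D\M d/p^3$. Consequently
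\begin{equation}\label{eq:omega}
\omega(0+)=\hat\nu_0,\qquad \omega'=\frac{4Fz_D(\kappa(y)-\kappa_0)}{p^2}>0\quad\text{as long as $y$ has not vanished.}
\end{equation}
The inequality holds because $z_D$ and $\kappa(y)-\kappa_0$ both have the sign of $-p$.

\begin{lemma}\label{lem:pos}
If $y\ne0$ and $y<3/2$ on a closed lap, then the matrix of $(\eta_0,\hat\nu_0)\mapsto(\eta_1,\hat\nu_1)$ has positive entries.
\end{lemma}

\begin{proof}
Write $\hat\nu_0=-\alpha_0\eta_0+\beta\eta_1$ and $\hat\nu_1=-\beta\eta_0+\alpha_1\eta_1$. The same $\beta$ occurs twice because the determinant is one, and $\beta>0$ by Lemma \ref{lem:twist}. Take $\eta_0=\eta_1=1$. Then $d(S)=0$, so $\omega(S-)=0$, and \eqref{eq:omega} gives $\hat\nu_0<0$. Hence $\alpha_0>\beta$. Reversing the lap gives $\alpha_1>\beta$. The matrix in question is
\[
\frac1\beta\begin{pmatrix}\alpha_0&1\\ \alpha_0\alpha_1-\beta^2&\alpha_1\end{pmatrix}.\qedhere
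\]
\end{proof}

\section{The zero energy return map}
\label{sec:map}

Given $a<3/2$ and $r_0\in\mathbb R$, solve \eqref{eq:factor} with the data
\[
(y,\psi,\psi',\chi,\chi')=(a,\,0,\,1,\,-2g(a),\,r_0/2).
\]
This is a node with $y=a$ and $r=r_0$. Let $\mathcal D$ be the open set of $(a,r_0)$ for which another node occurs before $y$ reaches $3/2$. The part of the solution up to the first such node is a \emph{step}. Its length $S$ and final height $b$ are analytic on $\mathcal D$, because the zeros of $\psi$ are simple. This includes the point $(0,0)$, where $y\equiv0$ and $S=\pi$.

A nonzero step is either a single lap, or two laps on which $y\ne0$ that meet at a positive minimum or a negative maximum. Moreover $q^2=4g^2$ wherever $p=0$ or $r=0$, hence at every extremum of $q$. So on a step
\begin{equation}\label{eq:bounds}
\min(0,a,b)\le y\le\max(0,a,b),\qquad \max|q|\le2\max|g(y)| .
\end{equation}

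\begin{prop}\label{prop:R}
For all $a,b<3/2$ there is exactly one step from height $a$ to height $b$. Its initial value of $r$ is an analytic function $R(a,b)$, and its final value of $r$ is $-R(b,a)$. With subscripts denoting partial derivatives, $R_2(a,b)=R_2(b,a)>0$.
\end{prop}

\begin{proof}
We have $\partial b/\partial r_0>0$ on $\mathcal D$. This follows from Lemma \ref{lem:twist} for one lap and from Lemma \ref{lem:pos} for two, and the value at $(0,0)$ is $\frac14\sinh\pi$. So $\Psi:(a,r_0)\mapsto(a,b)$ is a local diffeomorphism into $(-\infty,3/2)^2$.

We claim that $\Psi$ is proper. Take a sequence of steps with $(a,b)$ in a compact set. By \eqref{eq:bounds}, $y$ stays in a compact subset of $(-\infty,3/2)$, and $q$ and $y''''$ are bounded. Sturm's theorem bounds $S$ from below, so $r_0$ is bounded too. Pass to a subsequence along which $(a,r_0)$ converges and $S$ converges in $(0,\infty]$. If $S\to\infty$, the limiting solution is bounded and has no nodes on $(0,\infty)$, contrary to Lemma \ref{lem:nodes}. Otherwise the limit lies in $\mathcal D$. This proves the claim.

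Thus $\Psi$ is a covering map. By \eqref{eq:bounds}, the only step with $a=b=0$ is $y\equiv0$, so there is one sheet. The final value of $r$ follows from reversibility, and the symmetry of $R_2$ expresses the preservation of $dy\wedge dr$.
\end{proof}

Two consecutive steps fit together to form a solution exactly when their values of $r$ agree at the common node. The node heights $y_n$ of a solution are therefore characterized by
\begin{equation}\label{eq:rec}
E_n:=R(y_n,y_{n+1})+R(y_n,y_{n-1})=0 .
\end{equation}

\subsection{Properties of the return map}

\subsubsection{Sign conditions}

\begin{lemma}\label{lem:sign}
There is $a_*\in(1,3/2)$ such that
\begin{enumerate}
\item[(a)] $R(a,b)<0$ if $a\le-1/4$;
\item[(b)] $R(a,b)>0$ if $2/5\le a\le1$ and $b\ge-1/4$;
\item[(c)] $R(a,b)<0$ if $a\ge a_*$;
\item[(d)] $R(0,2/5)+R(0,-1/4)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an estimate. Suppose that $y$ crosses zero at $s_0$ with $pq>0$. Put $m=|q(s_0)|$ and $Z(t)=\pm y(s_0+t)$, with $Z'(0)>0$. The energy relation gives $Z'(0)Z'''(0)=m^2/2$, so $Z'(0)+Z'''(0)t^2/2\ge mt$. For as long as $Z''''\ge-K$, it follows that
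\[
Z'\ge2mt-Kt^3/6,\qquad Z\ge mt^2-Kt^4/24 .
\]
The first bound is positive until $t^2=12m/K$, when the second equals $6m^2/K$. Hence, if $Z''''\ge-K$ for $0\le Z\le\ell$ and $6m^2/K>\ell$, then $Z$ passes the level $\ell$ before it has a critical point.

(a) Suppose $r_0\ge0$. While $y<0$ we have $y''''>0$, so $y$ increases to zero and arrives with $m\ge2|g(a)|>1/2$. Since $y''''\ge-1$ always, the estimate applies with $K=1$, $\ell=3/2$. So $(a,r_0)\notin\mathcal D$.

(b) Suppose $r_0\le0$. While $0\le y\le1$ we have $y''''\le0$, so $y$ decreases to zero and arrives with $m\ge2g(2/5)>2/3$. The estimate applies to $Z=-y$ with $K=5/4$, $\ell=1/4$. So $b<-1/4$.

(c) Choose $a_*$ so that $a-\frac{24}5g(a)^2>5/4$ on $[a_*,3/2)$, and suppose $r_0\ge0$. While $y\ge5/4$ we have $y''''\ge5/4$, and therefore
\[
y\ge a-g(a)s^2+\tfrac5{96}s^4\ge a-\tfrac{24}5g(a)^2>\tfrac54 .
\]
So $y>5/4$ throughout the step, and $p$ is strictly convex. A second zero of $p$ is then a positive minimum of $y$, and the step cannot end.

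(d) The steps from $0$ to $\ell_+=2/5$ and to $-\ell_-=-1/4$ are single laps. On each, $\rho\sim3|r_0/2|^{1/2}|y|$ as $y\to0$. Put
\[
m_+=\tfrac{11}{15},\qquad m_-=\tfrac76,\qquad |y|=\ell_\pm t,\qquad \rho=(\ell_\pm^4m_\pm)^{3/8}\varrho_\pm(t).
\]
We have $1-2y/3\ge m_+$ on the first lap and $1-2y/3\le m_-$ on the second. So \eqref{eq:rho} gives
\[
-\varrho_+''\ge3t^2\varrho_+^{-5/3},\qquad-\varrho_-''\le3t^2\varrho_-^{-5/3},\qquad \varrho_\pm(0)=\varrho_\pm(1)=0 .
\]
Thus $\varrho_--\varrho_+$ has no positive maximum, and $\varrho_+'(0)\ge\varrho_-'(0)$. Since $|r_0|=\frac29\ell_\pm m_\pm^{3/4}\varrho_\pm'(0)^2$ and $22/35>5/8$,
\[
\frac{R(0,2/5)}{-R(0,-1/4)}\ge\frac85\Big(\frac{22}{35}\Big)^{3/4}>1 .\qedhere
\]
\end{proof}

\subsubsection{An increasing quadratic form}

Let $I_0=[-1/4,2/5]$ and $I_1=[1,a_*]$. At a node, define
\[
Q=-\eta\nu\quad\text{if }y\in I_0,\qquad Q=\eta\hat\nu\quad\text{if }y\in I_1 .
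\]

\begin{prop}\label{prop:Q}
Suppose that the end heights of a step are both in $I_1$, or both in $I_0$, or that one is in $[-1/4,0)$ and the other in $I_1$. Then the change of $Q$ across the step is a positive definite quadratic form in $(\eta_0,\eta_1)$.
\end{prop}

It is useful to write this change in terms of $R$. Set $(\epsilon,\Lambda)=(1,1)$ on $I_0$ and $(\epsilon,\Lambda)=(-1,F^{3/4})$ on $I_1$, and use the coordinate $v=\int\Lambda\,dy$ on each interval. Then $Q=-\epsilon\,\delta v\,\delta(r/\Lambda)$, where $\delta$ denotes a first order change. If $v_0,v_1$ correspond to $a,b$, let $G(v_0,v_1)=R(a,b)/\Lambda(a)$. By Proposition \ref{prop:R}, $G_2$ is positive and symmetric, and the change of $Q$ is
\begin{equation}\label{eq:dQ}
\epsilon_0G_1(v_0,v_1)\,\delta v_0^2+(\epsilon_0+\epsilon_1)G_2\,\delta v_0\,\delta v_1+\epsilon_1G_1(v_1,v_0)\,\delta v_1^2 .
\end{equation}

\begin{proof}
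If a matrix $(m_{ij})$ has positive entries and determinant one, then
\[
(m_{11}x_1+m_{12}x_2)(m_{21}x_1+m_{22}x_2)-x_1x_2=m_{11}m_{21}x_1^2+2m_{12}m_{21}x_1x_2+m_{12}m_{22}x_2^2
\]
is positive definite. We use this in the first two cases.

\emph{Both ends in $I_1$.} The step consists of two positive laps, and Lemma \ref{lem:pos} applies to each.

\emph{Both ends in $I_0$.} Write $(\psi,\psi')=\mathcal R\,(\sin\theta,\cos\theta)$ and $(X,Y)=\mathcal R\,(\chi,\chi')$. By \eqref{eq:rank},
\begin{equation}\label{eq:XY}
p=X\sin\theta,\quad q=X\cos\theta+Y\sin\theta,\quad r=2Y\cos\theta,\quad 2g=Y\sin\theta-X\cos\theta .
\end{equation}
While $y<1$, the last relation determines $y$, and $\theta'=D:=\cos^2\theta+\gamma\sin^2\theta>0$. We can therefore use $\theta\in[0,\pi]$ as the independent variable:
\[
X_\theta=\frac{Y+(1-\gamma)X\sin\theta\cos\theta}{D},\qquad Y_\theta=\frac{\gamma X+(1-\gamma)Y\sin\theta\cos\theta}{D}.
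\]
The partial derivatives of the right sides with respect to $\gamma$ are $-q\sin\theta/D^2$ and $-2g\cos\theta/D^2$. Since $\gamma$ depends on $(X,Y)$ through $g$, the off-diagonal entries of the Jacobian are
\begin{equation}\label{eq:off}
\frac{\partial X_\theta}{\partial Y}=\frac1D\Big(1-\frac{q\,g''\sin^2\theta}{2\gamma D}\Big),\qquad
\frac{\partial Y_\theta}{\partial X}=\frac1D\Big(\gamma+\frac{g\,g''\cos^2\theta}{\gamma D}\Big).
\end{equation}
As $D\ge\gamma\sin^2\theta$ and $D\ge\cos^2\theta$, both entries are positive provided that
\[
\max\big(|q|/2,\,|g|\big)<\frac{\gamma^2}{|g''|}=\frac{3(1-y)^2\sqrt{1-2y/3}}{2-y}.
\]
The right side decreases for $y<1$ and equals $1/\sqrt6$ at $y=1/2$. The left side is less than $1/\sqrt6$ by \eqref{eq:bounds}, because $g(-1/4)^2=7/96$ and $g(2/5)^2=44/375$. So the linearized system has positive off-diagonal entries, and its fundamental matrix is positive for $\theta>0$. Finally, $(\delta X,\delta Y)$ equals $(-2\gamma\eta_0,\nu_0/2)$ at $\theta=0$ and $(2\gamma\eta_1,-\nu_1/2)$ at $\theta=\pi$. Hence the matrix of $(-\eta_0,\nu_0)\mapsto(\eta_1,-\nu_1)$ is positive, as required.

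\emph{Ends $a\in[-1/4,0)$ and $b\in I_1$.} The middle term of \eqref{eq:dQ} vanishes. For either direction of the step, we must therefore prove
\begin{equation}\label{eq:mixed}
R_1(a,b)>0,\qquad R_1(b,a)-3\kappa(b)R(b,a)<0 .
\end{equation}
The step from $a$ to $b$ is one increasing lap. We first show that
\begin{equation}\label{eq:convex}
0<q\le2|g(a)|\quad\text{on the part of this lap where }y\le0 .
\end{equation}
To prove $q>0$, suppose that $q$ first vanishes at a point with $y\le0$. The concave function $\rho$ takes its maximum $\rho_m$ there. Before this point $q\le2|g(a)|$, since $q^2=4g^2$ at an interior maximum of $q$. Using $p^2=2\int q\,dy$, we get $\rho_m^{8/3}\le16a^2g(a)^2\le7/96$. On the other hand, $\rho_y(0)\le0$ and \eqref{eq:rho} give
\[
0\le\rho(1)\le\rho_m-\tfrac32\rho_m^{-5/3}\int_0^1(1-y)F\,dy=\rho_m-\tfrac3{20}\rho_m^{-5/3}.
\]
This is a contradiction, since $3/20>7/96$. Only this lower bound $q>0$ is asserted and used below; the upper bound in \eqref{eq:convex} was needed, and obtained, only under the supposition just refuted.

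Now take the variation with $(\eta_0,\nu_0)=(-1,0)$, so that initially $\delta X>0$ and $\delta Y=0$. Until the point $s_0$ where $y=0$, we have $qg''<0$ and $gg''\ge0$, so both entries \eqref{eq:off} are positive. Hence $\delta Y>0$ at $s_0$. There $X>0$ and $q=2X\cos\theta>0$, so $\cos\theta>0$. Since $r'(s_0)=0$, the changes of $r$ at fixed $s$ and at fixed $\theta$ agree, and $w'''(s_0)=2\cos\theta\,\delta Y>0$. At $y=0$, equations \eqref{eq:var} and $2pr=q^2$ give
\[
\zeta_y=p^{-5/2}\big(pz'-\tfrac12qz\big)=p^{1/2}w'''/q>0 .
\]
Initially $z=q(0)>0$. A zero of $\zeta$ in $y\le0$ would force $\zeta_y<0$ from then on, by \eqref{eq:zeta}. So $\zeta$ and $\zeta_y$ are positive at $y=0$, and they remain so. Hence $z\ge Cp^{1/2}$ near the end of the lap, which implies $z(S)>0$ and $\eta_1>0$. From $0=\nu_0=-R_1+R_2\eta_1$ we obtain the first inequality in \eqref{eq:mixed}.

For the second, traverse the lap from $b$ to $a$ and use \eqref{eq:omega} with $z=z_D>0$. Then $\omega=(z_D\tilde z'-z_D'\tilde z)/p^2$. We have $\tilde z(0)>0$ and $\kappa_0=\kappa(b)\le0$. As shown above, $q$ vanishes at a point with $y>0$, and there $\tilde z=\kappa_0p^2\le0$. So $\tilde z$ has a first zero while $y>0$, and $\omega\le0$ at that zero. By \eqref{eq:omega}, $\hat\nu_0<0$, which is the second inequality.
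\end{proof}

\subsection{Classification of bounded solutions}

By Lemma \ref{lem:nodes}, a bounded solution has nodes $s_n$, $n\in\mathbb Z$, with heights $y_n$. We label them in increasing order and translate so that $s_0=0$. For $y\equiv0$ we take $s_n=n\pi$. By \eqref{eq:rec} and Lemma \ref{lem:sign}(a)--(c), applied in that order, every $y_n$ lies in $I_0\cup I_1$. The \emph{itinerary} $\sigma\in\{0,1\}^{\mathbb Z}$ is defined by $y_n\in I_{\sigma_n}$.

\begin{theorem}\label{thm:class}
The bounded solutions of \eqref{eq:y} with $H=0$ have the following properties.
\begin{enumerate}
\item[(i)] Every $\sigma\in\{0,1\}^{\mathbb Z}$ is the itinerary of exactly one of them.
\item[(ii)] There are $C>0$ and $\mu\in(0,1)$ such that, if two itineraries agree for $|n|\le N$, the data $(y,r)$ at $s_0$ differ by at most $C\mu^N$.
\item[(iii)] Along a nonzero solution, every bounded variation is a multiple of $y'$.
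\item[(iv)] Every nonzero periodic solution is hyperbolic. Its nontrivial Floquet multipliers have the sign $(-1)^j$, where $j$ is the number of zeros in one period of its itinerary.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:Q} gives $R_1>0$ on $I_0\times I_0$. For $a\in[0,2/5]$, $b\in I_1$ and $b'\in I_0\cup I_1$, it follows from $R_2>0$ and Lemma \ref{lem:sign}(d) that
\[
R(a,b)+R(a,b')\ge R(a,\tfrac25)+R(a,-\tfrac14)\ge R(0,\tfrac25)+R(0,-\tfrac14)>0 .
\]
By compactness the left side stays positive for $a\in[-\delta_0,2/5]$, for some $\delta_0\in(0,1/4)$. So a node in $I_0$ with a neighbor in $I_1$ lies in $J=[-1/4,-\delta_0]$. Each pair $(y_n,y_{n+1})$ thus belongs to one of the compact rectangles
\begin{equation}\label{eq:rect}
I_0\times I_0,\qquad J\times I_1,\qquad I_1\times J,\qquad I_1\times I_1,
\end{equation}
and $(\sigma_n,\sigma_{n+1})$ determines which one.

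\emph{Existence.} Given $\sigma$, let $K_n=I_1$ if $\sigma_n=1$. If $\sigma_n=0$, let $K_n=J$ when a neighboring symbol is $1$, and $K_n=I_0$ otherwise. Put $\epsilon_n=(-1)^{\sigma_n}$. On $\prod_nK_n$, Lemma \ref{lem:sign} and the choice of $\delta_0$ show that $\epsilon_nE_n$ is negative when $y_n$ is the left endpoint of $K_n$, and positive when it is the right endpoint. Map each $y_n$ to the point of $K_n$ nearest to $y_n-\epsilon_nE_n$. This map of $\prod_nK_n$ is continuous in the product topology, so it has a fixed point by the Schauder-Tychonoff theorem. No coordinate of a fixed point is an endpoint, so \eqref{eq:rec} holds. The step lengths are bounded below, and the steps therefore form a bounded solution on $\mathbb R$.

\emph{Uniqueness and (ii).} Suppose that two itineraries agree for $|n|\le N$. Let $d_n$ and $e_n$ be the differences of the values of $v$ and of $r/\Lambda$ at the $n$th nodes, and put $Q_n=-\epsilon_nd_ne_n$. The form \eqref{eq:dQ} is uniformly positive definite on the rectangles \eqref{eq:rect}. Integrating it along the segment that joins the two pairs $(v_n,v_{n+1})$ gives
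\begin{equation}\label{eq:growth}
Q_{n+1}-Q_n\ge\lambda(d_n^2+d_{n+1}^2)\ge\lambda'\max(|Q_n|,|Q_{n+1}|),\qquad-N\le n<N,
\end{equation}
with absolute constants $\lambda,\lambda'>0$. The second inequality uses $|e_n|+|e_{n+1}|\le C(|d_n|+|d_{n+1}|)$. If $Q_1>0$, then $Q_N\ge(1+\lambda')^{N-1}Q_1$. If $Q_0<0$, then $|Q_{-N}|\ge(1+\lambda')^N|Q_0|$. The $Q_n$ are uniformly bounded, so
\[
\lambda(d_0^2+d_1^2)\le Q_1-Q_0\le C(1+\lambda')^{-N}.
\]
This proves (ii), and $N\to\infty$ completes (i).

\emph{Proof of (iii).} The inequalities \eqref{eq:growth} also hold for $d_n=\delta v_n$ and $e_n=\delta(r/\Lambda)_n$. If $\eta_n$ is bounded, the same argument gives $\eta_0=\nu_0=0$, so the variation is trivial.

\emph{Proof of (iv).} The linearized return map over one period has determinant one and, as just shown, no nonzero bounded orbit. So it is hyperbolic. Since $Q$ increases, $Q>0$ on the expanding direction at every node. We have
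\[
G_2\,\delta v_{n+1}=\delta(r/\Lambda)_n-G_1\,\delta v_n .
\]
Because $Q_n>0$ and $\epsilon_nG_1>0$, both terms on the right have the sign of $-\epsilon_n\delta v_n$. So $\delta v$ changes sign exactly after the nodes in $I_0$.
\end{proof}

By (i) and (ii), the return map on the bounded solutions is conjugate to the full shift on two symbols, with the equilibrium as one of its two fixed points.

Call a finite binary word \emph{primitive} if it is not a repetition of a shorter word, and identify words that differ by a cyclic shift. By (i), the nonzero periodic orbits with $H=0$ are exactly the solutions $P_W$ whose itinerary repeats a primitive word $W\ne0$. We also write $P_0\equiv0$. If an itinerary ends with $WWW\cdots$, then by (ii) its node data converge exponentially to those of $P_W$, and so do its step lengths. Hence, for some shift $s_+$,
\begin{equation}\label{eq:asym}
y(s)-P_W(s-s_+)\to0\quad\text{exponentially as }s\to\infty,
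\end{equation}
together with all derivatives. Conversely, the itinerary of a solution that converges to $P_W$ ends with $WWW\cdots$. The same statements hold as $s\to-\infty$.

\section{Whitham shocks: General setting}
\label{sec:setup}

Let $\varphi(\xi)$ be a periodic TW with mean $\ub$, wavenumber $k$ and speed $c$. With bars denoting period averages, the KdV5-Whitham equations are \cite{SH}
\[
\ub_t+\big(\tfrac12\ol{\varphi^2}\big)_x=0,\qquad
\big(\tfrac12\ol{\varphi^2}\big)_t+\big(\tfrac13\ol{\varphi^3}+\tfrac52\ol{(\varphi'')^2}\big)_x=0,\qquad k_t+(ck)_x=0 .
\]
Writing $[\,\cdot\,]$ for the jump between states $\varphi_-$ and $\varphi_+$, the Rankine-Hugoniot conditions at speed $V$ are
\begin{equation}\label{eq:RH}
\big[\tfrac12\ol{\varphi^2}-V\ub\big]=0,\qquad
\big[\tfrac13\ol{\varphi^3}+\tfrac52\ol{(\varphi'')^2}-\tfrac V2\ol{\varphi^2}\big]=0,\qquad [(c-V)k]=0 .
\end{equation}
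We allow any periodic TW as a state. A solitary wave state has $k=0$, and its averages are those of its constant background $\ub$. As in \cite{SH}, its amplitude is fixed afterwards by setting its speed equal to $V$, and the corresponding far field is $\varphi\equiv\ub$.

\begin{mydef}[Sprenger and Hoefer \cite{SH}]
A pair of distinct states and a speed satisfying \eqref{eq:RH} form a \emph{Whitham shock}. It is \emph{admissible} if $V=c_-=c_+$ and there is a TW $f$ of speed $V$ such that $f(\xi)-\varphi_\pm(\xi-\xi_\pm)\to0$ as $\xi\to\pm\infty$, for some $\xi_\pm$.
\end{mydef}

The first part of the next statement is the averaging argument of \cite{SH,SBS}.

\begin{prop}\label{prop:RH}
Two states with $c_\pm=V$ satisfy \eqref{eq:RH} if and only if they have the same constants $A$ and $B$. If $k_-=0<k_+$, then \eqref{eq:RH} holds if and only if $V=c_+$ and the normalization \eqref{eq:scale} of $\varphi_+$ takes $\ub_-$ to $y=0$ and $\varphi_+$ to a solution with $H=0$.
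\end{prop}

\begin{proof}
Average \eqref{eq:ode}, its product with $f$, and \eqref{eq:int}. This gives
\[
\tfrac12A=\tfrac12\ol{\varphi^2}-c\ub,\qquad B=\tfrac13\ol{\varphi^3}+\tfrac52\ol{(\varphi'')^2}-\tfrac c2\ol{\varphi^2},
\]
which proves the first statement. If $k_-=0<k_+$, the third jump condition says that $V=c_+$. The other two then say that $\ub_-$ is an equilibrium of the profile equation of $\varphi_+$, with the same energy. It remains to exclude the equilibrium $y=1$. A nonconstant periodic solution of \eqref{eq:y} satisfies $\ol{y^2}=\ol y$, so $\ol y<1$. It also satisfies $\ol{q^2}=4\ol{y^3}-4\ol{y^2}$. Therefore
\[
H=\ol F-\tfrac32\ol{q^2}=\tfrac23\ol y-\tfrac{11}6\ol{q^2}<\tfrac23=F(1).\qedhere
\]
\end{proof}

\section{Admissible Whitham shocks}
\label{sec:WS}

We consider in turn the three configurations that were computed in \cite{SH}.

\subsection{Solitary wave to periodic}

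\begin{theorem}\label{thm:sol}
Every KdV5 Whitham shock with $k_-=0<k_+$ is admissible. Up to scaling and Galilean transformations, these shocks correspond bijectively to the primitive words $W\ne0$, through
\[
\Delta=\ub_--V>0,\qquad \varphi_+(\xi)=\ub_--2\Delta\,P_W\big((\Delta/4)^{1/4}\xi\big).
\]
The TWs that realize the shock $W$ are exactly those with an itinerary $\cdots000\,U\,WWW\cdots$, where $U$ is any finite word. Each converges exponentially to its far fields, and each is a transverse intersection of the unstable manifold of $0$ with the stable manifold of $P_W$ in the energy level.
\end{theorem}

\begin{proof}
Proposition \ref{prop:RH} identifies these shocks with the nonzero periodic orbits at $H=0$, which are the $P_W$. Theorem \ref{thm:class}(i) and \eqref{eq:asym} give the stated TWs. Any connecting TW is bounded and has $H=0$, so there are no others. The two invariant manifolds are surfaces in a three-dimensional energy level. A common tangent vector generates a bounded variation, so by Theorem \ref{thm:class}(iii) it is tangent to the orbit. This is transversality.
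\end{proof}

The case $k_+=0<k_-$ follows by reflection. There are infinitely many shocks, in place of the three found in \cite{SH}, even if only waves with one large crest per period are allowed. These are the words $10^n$, a one followed by $n$ zeros. By Lemma \ref{lem:long} below, for large $n$ they belong to the branch of periodic waves that limits to the solitary wave.

\subsection{Periodic to periodic}

Since $P_W$ is hyperbolic for $W\ne0$, it continues uniquely to a hyperbolic periodic orbit $P_W^h$ with energy $H=h$, for small $|h|$.

\begin{theorem}\label{thm:per}
For any two distinct primitive words $W_\pm\ne0$ there is $h_0>0$ such that, for $|h|<h_0$, the waves $P_{W_-}^h$ and $P_{W_+}^h$ form an admissible Whitham shock.
\end{theorem}

\begin{proof}
The jump conditions hold by Proposition \ref{prop:RH}. At $h=0$, the itinerary $\cdots W_-W_-W_+W_+\cdots$ gives a connection, which is transverse by Theorem \ref{thm:class}(iii). Compact pieces of the invariant manifolds depend smoothly on $h$, so the intersection persists. Orbits on the invariant manifolds of a hyperbolic periodic orbit have an asymptotic phase, which supplies $\xi_\pm$.
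\end{proof}

The loci of \cite{SH} start from a solitary wave to periodic shock and let $k_-$ become positive. We now examine this regime. Let $y_*$ be the solitary wave with itinerary $\cdots0001000\cdots$, centered at its large crest. It is even by Theorem \ref{thm:class}(i). The following lemma is an instance of period blow-up near a homoclinic orbit \cite{VF}. A proof is given in Appendix A.

\begin{lemma}\label{lem:long}
For large $L$ there is an analytic family of even, $2L$-periodic solutions $y_L$ of \eqref{eq:y} such that $\sup_{|s|\le L}|y_L-y_*|\to0$ and $h(L):=H(y_L)\to0$ as $L\to\infty$. For large $n$ we have $P_{10^n}=y_{L_n}$, where $L_n\to\infty$.
\end{lemma}

Fix a primitive word $W\ne0$. By Proposition \ref{prop:RH}, the pairs
\begin{equation}\label{eq:locus}
\big(y_L,\;P_W^{h(L)}\big),\qquad L\gg1,
\end{equation}
form a curve of Whitham shocks with $V=c_-=c_+$. As $L\to\infty$ we have $k_-\to0$, and the curve tends to the shock $W$ of Theorem \ref{thm:sol}.

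\begin{theorem}\label{thm:alt}
For every large $n$, the shock \eqref{eq:locus} is admissible for all $L$ near $L_n$. It is inadmissible for a set of $L$ of positive measure between $L_n$ and $L_{n+1}$.
\end{theorem}

\begin{proof}
For $L$ near $L_n$, uniqueness of the continuation gives $y_L=P_{10^n}^{h(L)}$, and Theorem \ref{thm:per} applies.

Let $\tau(L)$ be the sum of the two nontrivial Floquet multipliers of $y_L$. It is analytic in $L$, and $(-1)^n\tau(L_n)>2$ by Theorem \ref{thm:class}(iv). So between $L_n$ and $L_{n+1}$ there is an interval on which $|\tau|<2$ and $\tau'\ne0$. For almost every $L$ in it, $\tau=2\cos2\pi\vartheta$ with $\vartheta$ Diophantine.

We use R\"ussmann's theorem \cite{russmann}: a fixed point of a real analytic, area preserving planar map with eigenvalues $e^{\pm2\pi i\vartheta}$ is Lyapunov stable if $\vartheta$ is Diophantine. It applies to the Poincar\'e map of $y_L$ in its energy level. A solution that converges to $y_L$ as $s\to-\infty$ does so with its derivatives, and lies in that level. By stability it remains in every neighborhood of the orbit of $y_L$, so it is a translate of $y_L$. Hence no TW joins $y_L$ to a different state.
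\end{proof}

Thus the jump conditions do not imply admissibility, even when supplemented by $V=c_\pm$. The admissibility found at sample points in \cite{SH} cannot hold along the whole of a locus \eqref{eq:locus}. The obstruction lies in elliptic bands of the kind observed numerically in \cite{SBS}.

\subsection{Two shock solutions}

For distinct primitive words $W_{\rm o}$, $W_{\rm i}$ and every $N\ge1$, Theorem \ref{thm:class} gives exactly one zero energy TW, up to translation, with itinerary
\[
\cdots W_{\rm o}W_{\rm o}\,(W_{\rm i})^N\,W_{\rm o}W_{\rm o}\cdots .
\]
It consists of $N$ oscillations of an inner wave on an outer background, which is constant if $W_{\rm o}=0$. By Theorem \ref{thm:class}(ii), its two edges approach single shock profiles exponentially fast as $N\to\infty$. This establishes double Whitham shocks of the type computed in \cite{SH}, with no lower bound on the number of inner oscillations.

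\section{Applications and extensions}
\label{sec:app}

\subsection{Traveling dispersive shock waves}

The shock that forms the trailing edge of the traveling dispersive shock wave is listed in \cite[Table 2]{SH} with unit amplitude and $\ub_--V=0.5513$. Its amplitude in the variable $y$ is therefore about $0.91$. A word that contains both symbols gives a wave of amplitude greater than one, since it has nodes in both $J$ and $I_1$. The tabulated values thus identify this shock as $W=1$, and Theorem \ref{thm:sol} provides the front $\cdots000111\cdots$ that the modulation solution requires. The three tabulated waves have periods of about $4.7$, $7.6$ and $10.9$ in $s$. This suggests that the other two are $W=10$ and $W=100$, although we do not prove that identification.

\subsection{Solitary waves}

\begin{cor}
Up to translation, the nonzero solutions of \eqref{eq:y} that tend to zero as $s\to\pm\infty$ correspond bijectively to the finite binary strings that begin and end with $1$. A solution is even about some point if and only if its string is a palindrome. Exactly one of them, $y_*$, has a single maximum above $2/5$. For each of them, the kernel of $\partial_s^4+4-8y$ in $L^2(\mathbb R)$ is spanned by $y'$.
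\end{cor}

\begin{proof}
Such solutions have $H=0$ and finitely many ones in their itineraries, and the converse holds by \eqref{eq:asym}. Reflection reverses the itinerary. So the first three statements follow from Theorem \ref{thm:class}(i). An element of the kernel is bounded, and its linearized energy is constant and tends to zero. It is therefore a bounded variation, and Theorem \ref{thm:class}(iii) applies.
\end{proof}

\subsection{Kawahara equation}

For the Kawahara equation $u_t+uu_x+\alpha u_{xxx}+u_{xxxxx}=0$, the substitution \eqref{eq:scale} gives
\[
y''''+\varepsilon y''=4(y^2-y),\qquad \varepsilon=2\alpha\Delta^{-1/2},
\]
with conserved energy $H+\varepsilon p^2/2$.

\begin{cor}
Fix $\alpha\in\mathbb R$ and a primitive word $W\ne0$. If $\Delta=\ub_--V$ is sufficiently large, the Kawahara equation has a TW of speed $V$ that joins $\ub_-$ to a periodic wave whose normalized profile is close to $P_W$.
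\end{cor}

\begin{proof}
For small $\varepsilon$, the origin remains hyperbolic and $P_W$ continues as a hyperbolic periodic orbit of zero energy. The transverse intersection in Theorem \ref{thm:sol} persists.
\end{proof}

This agrees with the computations of \cite{SH} for $\alpha=1$, which produced such fronts only above a threshold jump.

\section{Conclusions}
\label{sec:conc}

The bounded zero energy TWs of the KdV5 equation form a complete hyperbolic horseshoe on two symbols. For a jump between a solitary wave state and a periodic wave, the Rankine-Hugoniot conditions place both states on this energy level. The conditions are then equivalent to admissibility, and binary words list all of the shocks and all of their profiles. For two periodic states the equivalence fails, and admissible and inadmissible shocks alternate as one wavenumber tends to zero.

Several questions remain open. Our periodic to periodic results concern energies near zero, and we have no criterion that decides admissibility at every point of a locus. The Kawahara result is perturbative. It is natural to ask whether the horseshoe of \eqref{eq:strut} is complete for all $-2<P\le0$, and at which $P>0$ it first breaks. Finally, hyperbolicity here refers to the spatial dynamics. The stability of these fronts under the time evolution \eqref{eq:kdv5} is a separate problem.

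\section*{Appendix A}

We prove Lemma \ref{lem:long}. A bounded function solves \eqref{eq:y} exactly when $y=\mathcal Gy^2$, where $\mathcal G=4(\partial_s^4+4)^{-1}$ is convolution with an exponentially decaying kernel. Let $\mathcal E_L$ be the space of even, continuous, $2L$-periodic functions with the supremum norm, and let $b_L\in\mathcal E_L$ equal $y_*$ on $[-L,L]$. On that interval, $b_L-\mathcal Gb_L^2=\mathcal G(y_*^2-b_L^2)$. The function $y_*^2-b_L^2$ is uniformly bounded and tends to zero uniformly on $[-3L/2,3L/2]$. Hence $\|b_L-\mathcal Gb_L^2\|\to0$.

The operator $T_Lw=w-2\mathcal G(b_Lw)$ is a compact perturbation of the identity on $\mathcal E_L$. We claim that it has a uniformly bounded inverse for large $L$. Otherwise there are $L_j\to\infty$ and $w_j$ of norm one with $T_{L_j}w_j\to0$. A subsequence converges locally uniformly to a bounded, even solution of $w=2\mathcal G(y_*w)$. Its linearized energy tends to zero at infinity, so $w$ is a variation. By Theorem \ref{thm:class}(iii), it is a multiple of the odd function $y_*'$, so $w=0$. Since $y_*$ decays, $b_{L_j}w_j\to0$ uniformly. Then $\|w_j\|\to0$, a contradiction.

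The contraction mapping theorem now gives a solution $y_L\in\mathcal E_L$ with $\|y_L-b_L\|\to0$. It is unique in a ball about $b_L$ whose radius is independent of $L$. The convergence extends locally to derivatives, so $h(L)\to0$. After the period is rescaled to a fixed length, the analytic implicit function theorem and this uniqueness give analytic dependence on $L$.

Center $P_{10^n}$ at a large crest. It is even by Theorem \ref{thm:class}(i). Its period $2L_n$ consists of $n+1$ steps, whose lengths lie between two positive constants, so $L_n\to\infty$. By Theorem \ref{thm:class}(ii), it converges to $y_*$ locally uniformly, and it is $O(\mu^N)$ on the steps that are more than $N$ nodes from every large crest. Hence $\|P_{10^n}-b_{L_n}\|\to0$, and uniqueness gives $P_{10^n}=y_{L_n}$ for large $n$.

\end{document}
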